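\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\grR}{\mathrm{gr}_{\mathcal V}R}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{IntroThm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Seshadri stratifications and leading terms}
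\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chiriv\`i, Fang and Littelmann that a
Seshadri stratification degenerates a projective variety into a reduced union of
toric varieties, one for each maximal chain of strata. Taking leading terms along
all maximal chains embeds the degenerate algebra into a finite product of
polynomial rings, and its properties are read off from this embedding.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\K$ is algebraically closed and of arbitrary characteristic.

Our purpose is to derive the main theorem of \cite{CFL} directly from the axioms
of a Seshadri stratification, using only textbook commutative algebra.

\subsection{Degenerations from valuations}
A flag of subvarieties in a projective variety gives a valuation on its homogeneous
coordinate ring \cite{KK,LM}. When the monoid of values is finitely generated, the
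variety degenerates into a toric variety. This was shown by Anderson \cite{And},
extending the method of Caldero \cite{Cal} for Schubert varieties. Knutson
\cite{Kn} and Alexeev--Knutson \cite{AK} constructed limits which may be reducible
but are always reduced; in \cite{Kn} they come from a minimum of finitely many
valuations.

\subsection{Semi-toric degenerations}
Chiriv\`i, Fang and Littelmann \cite{CFL} combined these ideas. A Seshadri
stratification of $X\subseteq\mathbb P(V)$ consists of subvarieties $X_p$ and
functions $f_p$ indexed by a finite poset $A$. Every maximal chain $\fC$ in $A$
gives a valuation $\V_\fC$ on the homogeneous coordinate ring $R$ of $X$, and the
minimum of these is a quasi-valuation $\V$. Their main result is the following.

\begin{IntroThm}[Corollary \ref{components}, Theorem \ref{family}]\label{main}
An embedded projective variety $X$ with a Seshadri stratification admits a flat
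degeneration into $X_0=\Proj(\grR)$. The scheme $X_0$ is reduced. Its irreducible
components are projective toric varieties of dimension $\dim X$, and they
correspond bijectively to the maximal chains in $A$.
\end{IntroThm}

This is \cite[Theorems 1 and 12.2]{CFL}. The proof there runs through Sections
3--12. It describes the chains computing $\V(g)$ by a condition on supports,
deduces that the leaves of $\V$ are one-dimensional, and identifies $\grR$ with a
fan algebra by means of iterated fibre products of toric varieties. We know of no
other proof in this generality: \cite{CFL3,CFL4,Mu} rely on this one, and
\cite{CCFL1,CCFL2} concern toric varieties $X$.

\subsection{The approach via leading terms}
None of these three steps is needed. We record the leading \emph{term} of a
function along each chain, and we keep the chains apart instead of gluing them.
The outcome is an embedding
\[
\grR\ \hookrightarrow\ \prod_{\fC}\K[x_p^{1/N}\mid p\in\fC],
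\]
under which the class of $f_p$ has entry $x_p$ at the chains through $p$ and entry
$0$ at the others. The product is reduced and is finite over the subalgebra
generated by these classes, so the same holds for $\grR$. The projections to the
factors give the toric components. The valuation theorem of Rees, Abhyankar's
inequality and the cores of the valuation monoids, all used in \cite{CFL}, also
drop out.

Avoiding the three steps is more than a shortcut. For non-normal strata a leaf can
have dimension two, and then $\grR$ is not the fan algebra
(Example \ref{pinched}). Our proof shows that Theorem \ref{main} holds all the same.

We take from \cite{CFL} the definitions of $\V_\fC$ and $\V$ and the integrality
argument in Proposition \ref{positive}. Parts ii) and iii) of Lemma \ref{basic}
also go back to \cite{CFL,CFL4}. Mapping the graded algebra of a minimum of
valuations to a product is a familiar device in valuation theory; our point is that
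here it does all the remaining work. The passage from $\grR$ to a flat family is
the standard one of \cite{Cal,And}. All of these are proved below, and no result of
\cite{CFL} is used.

\subsection{Outline of the article}
Section \ref{sec:strat} fixes the notation. Leading terms are constructed in
Section \ref{sec:lt}, the embedding in Section \ref{sec:gr}, and the flat family in
Section \ref{sec:flat}. Section \ref{sec:compare}, which is not part of the proof,
compares the result with the fan of monoids of \cite{CFL}.

\section{Strata and extremal functions}\label{sec:strat}

\subsection{Conventions}
Varieties are irreducible, and toric varieties need not be normal. We fix a
projective variety $X\subseteq\mathbb P(V)$ of dimension $r$, with homogeneous
coordinate ring $R=\bigoplus_{d\geq0}R(d)$. In a poset, $q\lessdot p$ means that
$p$ covers $q$.

\subsection{The axioms}
Let $X_p$, $p\in A$, be finitely many distinct closed subvarieties of $X$, among
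them $X=X_{p_{\max}}$, and order $A$ by inclusion. For $p\in A$ let
$f_p\in\mathrm{Sym}(V^*)$ be homogeneous of positive degree.

\begin{definition}[{\cite[Definition 2.1]{CFL}}]
These data form a \emph{Seshadri stratification} if, for all $p,q\in A$:
\begin{enumerate}
\item[(S1)] $X_p$ is smooth in codimension one, and $\dim X_q=\dim X_p-1$ whenever
$q\lessdot p$;
\item[(S2)] $f_q\vert_{X_p}=0$ whenever $q\not\leq p$;
\item[(S3)] the zero set of $f_p$ in $X_p$ is $\bigcup_{q\lessdot p}X_q$.
\end{enumerate}
\end{definition}

If $p$ is minimal, then $f_p$ has no zero on $X_p$, so $X_p$ is a point. Hence every
maximal chain in $A$ has $r+1$ elements.

Let $\hat X_p\subseteq V$ be the affine cone over $X_p$ and $R_p$ its coordinate
ring. We adjoin a least element to obtain $\hat A=A\cup\{p_{-1}\}$, and put
$\hat X_{p_{-1}}=\{0\}$ and $R_{p_{-1}}=\K$. From now on covering relations are taken
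in $\hat A$. The axioms enter through two immediate consequences.
\begin{enumerate}
\item[(F1)] For $p\in A$, the cone $\hat X_p$ is smooth in codimension one, and the
prime divisors of $\hat X_p$ on which $f_p$ vanishes are the $\hat X_q$ with
$q\lessdot p$.
\item[(F2)] For $s\in A$ and $p\in\hat A$, one has $f_s\vert_{\hat X_p}\neq0$ if and
only if $s\leq p$.
\end{enumerate}
For $q\lessdot p$, the local ring $\mathcal O_{p,q}$ of $\hat X_p$ along $\hat X_q$
is thus a discrete valuation ring with residue field $\K(\hat X_q)$. Let $\nu_{p,q}$
be its valuation. The integer $b_{p,q}=\nu_{p,q}(f_p)\geq1$ is called a \emph{bond},
and $N$ denotes the product of all bonds.

\subsection{Chains and weights}
For $p\in\hat A$ let $\mathcal C_p$ be the set of maximal chains in
$A_p=\{s\in A\mid s\leq p\}$, and let $\mathcal C=\mathcal C_{p_{\max}}$. Then
$\mathcal C_{p_{-1}}=\{\emptyset\}$. For $p\in A$, the elements of $\mathcal C_p$ are
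the chains
\[
\fC=\{p\}\cup\fC'\qquad\text{with } q\lessdot p \text{ and } \fC'\in\mathcal C_q .
\]
We use the letters $q$ and $\fC'$ in this sense in all inductions.

Fix any total order $>^t$ on $A$ refining the partial order. The space $\Q^A$, with
basis $(e_p)_{p\in A}$, is ordered lexicographically: $a=\sum a_pe_p$ is positive if
$a_p>0$ for the $>^t$-largest element $p$ of $\supp a=\{p\mid a_p\neq0\}$. We regard
$\Q^\fC$ as a subspace of $\Q^A$ and set $\deg a=\sum a_p\deg f_p$.

\section{Leading terms along maximal chains}\label{sec:lt}

\subsection{Construction}
The \emph{terms} $\lambda x^a=\lambda\prod_{s\in\fC}x_s^{a_s}$, with
$\lambda\in\K^*$ and $a\in\Q^\fC$, form a multiplicative group
$T_\fC\cong\K^*\times\Q^\fC$. It is divisible because $\K$ is algebraically closed.

For $\fC\in\mathcal C_p$ we define a group homomorphism
$\lt_\fC:\K(\hat X_p)^*\to T_\fC$ by induction on $p\in\hat A$. Let $\lt_\emptyset$ be
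the identity of $\K^*$. For $p\in A$, define $\lt_\fC$ on the subgroup
$f_p^{\Z}\times\mathcal O_{p,q}^*$ by
\begin{equation}\label{lt}
\lt_\fC(f_p^ku)=x_p^k\,\lt_{\fC'}(u\vert_{\hat X_q}),\qquad
k\in\Z,\ u\in\mathcal O_{p,q}^* .
\end{equation}
As $T_\fC$ is divisible, this homomorphism extends to $\K(\hat X_p)^*$, and we fix
one extension. Let $\V_\fC(g)\in\Q^\fC$ be the exponent of $\lt_\fC(g)$. We put
$\lt_\fC(0)=0$ and $\V_\fC(0)=\infty$.

Let $g\neq0$, $b=b_{p,q}$ and $k=\nu_{p,q}(g)$. Applying \eqref{lt} to $g^b$ gives
\begin{equation}\label{recursion}
\V_\fC(g)=\frac kb\,e_p+\frac1b\,\V_{\fC'}\big((g^b/f_p^k)\vert_{\hat X_q}\big).
\end{equation}
Hence $\V_\fC(g)$ lies in $\frac1N\Z^\fC$ and does not depend on the extensions.
Moreover \eqref{recursion} is the recursion defining $\V_\fC$ in
\cite[Definition 6.2, Remark 6.5]{CFL}.

\subsection{Properties}
A rational function $g$ on $\hat X_p$ is \emph{homogeneous of degree $d$} if
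$g(\lambda v)=\lambda^dg(v)$ for all $\lambda\in\K^*$. For $a\in\Q^A$ let
$c_\fC^a(g)\in\K$ be the coefficient of $x^a$ in $\lt_\fC(g)$. It is non-zero exactly
when $\V_\fC(g)=a$.

\begin{lemma}\label{basic}
Let $p\in\hat A$ and $\fC\in\mathcal C_p$.
\begin{enumerate}
\item[i)] For $a\in\Q^A$, the set $F_\fC^a=\{g\in\K(\hat X_p)\mid\V_\fC(g)\geq a\}$
is a $\K$-subspace, and $c_\fC^a$ is linear on it. In particular $\V_\fC$ is a
valuation.
\item[ii)] If $g\neq0$ is homogeneous of degree $d$, then $\deg\V_\fC(g)=d$.
\item[iii)] If $s\in\fC$, then $\lt_\fC(f_s)=x_s$. If $s\in A\setminus\fC$, then
$\V_\fC(f_s)>e_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are clear for $p=p_{-1}$, and we argue by induction on $p$.

i) By \eqref{recursion}, $\V_\fC(g)$ has the sign of $\nu_{p,q}(g)$ unless $g$ is a
unit of $\mathcal O_{p,q}$, and for units \eqref{lt} applies. So $F_\fC^0$ is the
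preimage of $F_{\fC'}^0$ under the residue map
$\rho:\mathcal O_{p,q}\to\K(\hat X_q)$, and $c_\fC^0=c_{\fC'}^0\circ\rho$ on it. This
settles the case $a=0$. If $a=\V_\fC(h)$ for some $h$, then $F_\fC^a=hF_\fC^0$ and
$c_\fC^a(hg)=c_\fC^a(h)c_\fC^0(g)$. If $a$ is not a value, then $c_\fC^a=0$, and
$F_\fC^a$ is the union of $\{0\}$ and of the nested subspaces $F_\fC^{a'}$ for the
values $a'>a$.

ii) The function $(g^b/f_p^k)\vert_{\hat X_q}$ in \eqref{recursion} is homogeneous of
degree $bd-k\deg f_p$. Apply $\deg$ to \eqref{recursion} and use induction.

iii) For $s=p$ this is \eqref{lt}. If $s\leq q$, then $f_s\in\mathcal O_{p,q}^*$ by
(F2), and \eqref{lt} reduces the claim to $\fC'$. In the remaining case $s\notin\fC$
and $f_s$ vanishes on $\hat X_q$. By (F2), either $f_s$ vanishes on $\hat X_p$ and
$\V_\fC(f_s)=\infty$, or $s<p$ and the coefficient of $e_p$ in $\V_\fC(f_s)$ is
positive. Either way $\V_\fC(f_s)>e_s$.
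\end{proof}

\section{The degenerate algebra}\label{sec:gr}

For $g\in\K(\hat X_p)$ put $\V_p(g)=\min\{\V_\fC(g)\mid\fC\in\mathcal C_p\}$. The
quasi-valuation $\V$ of \cite{CFL} is the restriction of $\V_{p_{\max}}$ to $R$.

\subsection{Non-negativity}
A normal noetherian domain is the intersection of its localizations at the primes of
height one \cite[Corollary 11.4]{E}. By (F1), the normalization of $\hat X_p$ is an
isomorphism in codimension one. Hence a rational function on $\hat X_p$ is integral
over $R_p$ if and only if it has no pole along any prime divisor.

\begin{proposition}\label{positive}
If $g\in\K(\hat X_p)^*$ is integral over $R_p$, then $\V_p(g)\in\Q_{\geq0}^A$.
\end{proposition}

\begin{proof}
We use induction on $p\in\hat A$, the case $p=p_{-1}$ being trivial. After replacing
$g$ by $g^N$, the number $k=\min_{q\lessdot p}\nu_{p,q}(g)/b_{p,q}$ is a non-negative
integer. By (F1) the function $h=g/f_p^k$ has no poles, so it is integral over $R_p$.

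Choose $\fC=\{p\}\cup\fC'$, $\fC'\in\mathcal C_q$, with $\V_p(g)=\V_\fC(g)$. The
lexicographic order compares the coefficients of $e_p$ first, so
$\nu_{p,q}(g)/b_{p,q}=k$. Thus $h\in\mathcal O_{p,q}^*$, and restricting a monic
equation for $h$ shows that $h\vert_{\hat X_q}$ is integral over $R_q$. By \eqref{lt},
\[
\V_{\{p\}\cup\fD}(g)=ke_p+\V_\fD(h\vert_{\hat X_q})\qquad\text{for all }\fD\in\mathcal C_q .
\]
As $\fC$ is one of these chains, $\V_p(g)=ke_p+\V_q(h\vert_{\hat X_q})$, and the
induction hypothesis applies.
\end{proof}

\subsection{The embedding}
For $a\in\Q^A$ let $R_{\geq a}=\{g\in R\mid\V(g)\geq a\}$, and define $R_{>a}$
likewise. By Lemma \ref{basic} i), $R_{\geq a}$ is a subspace, and $R_{>a}$ is the
common kernel in it of the linear forms $c_\fC^a$, $\fC\in\mathcal C$. Since
$\V(gh)\geq\V(g)+\V(h)$, we obtain an algebra
\[
\grR=\bigoplus_{a\in\Q^A}R_{\geq a}/R_{>a}.
\]
The summand indexed by $a$ is the \emph{leaf of weight $a$}. For $g\neq0$ let
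$\bar g$ be the class of $g$ in the leaf of weight $\V(g)$.

By Lemma \ref{basic} ii), the valuation $\V_\fC$ takes distinct values on the
non-zero homogeneous components of an element $g\in R$, so $\V_\fC(g)$ is the least of
these values. Therefore $R_{\geq a}$ and $R_{>a}$ are graded subspaces of $R$, and they
can differ only in degree $\deg a$. We place the leaf of weight $a$ in that degree.
Then $(\grR)(d)$ is the graded space of a finite filtration of $R(d)$, so
\begin{equation}\label{hilbert}
\dim(\grR)(d)=\dim R(d)\qquad\text{for all }d.
\end{equation}

Let $B_\fC=\K[x_p^{1/N}\mid p\in\fC]$. This is a polynomial ring in $r+1$ variables,
and we give $x^a$ the weight $a$.

\begin{theorem}\label{embedding}
The maps
\[
\varphi^a:R_{\geq a}\longrightarrow B:=\prod_{\fC\in\mathcal C}B_\fC,\qquad
g\longmapsto\big(c_\fC^a(g)\,x^a\big)_{\fC\in\mathcal C},
\]
induce an injective, weight-preserving algebra homomorphism
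$\varphi=(\varphi_\fC):\grR\to B$. For $p\in A$ one has $\varphi_\fC(\bar f_p)=x_p$ if
$p\in\fC$, and $\varphi_\fC(\bar f_p)=0$ otherwise.
\end{theorem}

\begin{proof}
If $g\in R_{\geq a}$ and $c_\fC^a(g)\neq0$, then $a=\V_\fC(g)=\V(g)$. This vector lies
in $\frac1N\N^\fC$ by Proposition \ref{positive}, so $\varphi^a$ does take values in
$B$. It is linear with kernel $R_{>a}$. Hence $\varphi$ is well defined and injective.

Let $g\in R_{\geq a}$ and $h\in R_{\geq a'}$. Then $\V_\fC(gh)=a+a'$ if and only if
$\V_\fC(g)=a$ and $\V_\fC(h)=a'$. As $\lt_\fC$ is multiplicative, this gives
$c_\fC^{a+a'}(gh)=c_\fC^a(g)c_\fC^{a'}(h)$, so $\varphi$ is an algebra homomorphism.

Finally, every $p\in A$ lies on some maximal chain, so Lemma \ref{basic} iii) gives
$\V(f_p)=e_p$ and the stated value of $\varphi_\fC(\bar f_p)$.
\end{proof}

The image of $\varphi_\fC$ is a subalgebra spanned by monomials. It is therefore the
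algebra $\K[M_\fC]$ of a monoid, namely
\[
M_\fC=\{\V(g)\mid g\in R\setminus\{0\},\ \V(g)=\V_\fC(g)\},\qquad
\N^\fC\subseteq M_\fC\subseteq\tfrac1N\N^\fC .
\]

\begin{coro}\label{components}
The algebra $\grR$ is reduced and finitely generated. The irreducible components of
$X_0=\Proj(\grR)$ are the varieties $\Proj\K[M_\fC]$, one for each $\fC\in\mathcal C$.
They are projective toric varieties of dimension $r$.
\end{coro}

\begin{proof}
As a subalgebra of $B$, the algebra $\grR$ is reduced. Let $S\subseteq\grR$ be the
subalgebra generated by the $\bar f_p$, $p\in A$. Each $B_\fC$ is finite over
$\varphi_\fC(S)=\K[x_p\mid p\in\fC]$, so $B$ is a finite $S$-module. Since $S$ is
noetherian, the submodule $\grR$ is finite too. Thus $\grR$ is a finitely generated
algebra.

Its quotient $\K[M_\fC]$ is then finitely generated, and hence so is the monoid
$M_\fC$. This monoid spans a lattice of rank $r+1$, and $\deg$ takes positive integer
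values on its non-zero elements. So $\Proj\K[M_\fC]$ is a projective toric variety of
dimension $r$.

The ideals $P_\fC=\ker\varphi_\fC$ are homogeneous primes with intersection zero. None
of them contains another, because $\bar f_p\in P_\fC$ if and only if $p\notin\fC$. They
are therefore distinct, and they are exactly the minimal primes of $\grR$.
\end{proof}

\section{The flat family}\label{sec:flat}

As in \cite{Cal,And}, we replace the lexicographic order by a linear form which agrees
with it on finitely many weights.

\begin{theorem}\label{family}
There is a finitely generated graded $\K[t]$-algebra
$\mathcal A=\bigoplus_{d\geq0}\mathcal A(d)$, with $\mathcal A(0)=\K[t]$ and each
$\mathcal A(d)$ free over $\K[t]$, such that
\[
\mathcal A[t^{-1}]=R[t,t^{-1}]\qquad\text{and}\qquad\mathcal A/t\mathcal A\cong\grR
\]
as graded algebras. In particular $\Proj\mathcal A\to\mathbb A^1$ is flat and
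projective, with fibre $X$ over every $t\neq0$ and fibre $X_0$ over $t=0$.
\end{theorem}

\begin{proof}
By Corollary \ref{components} there are homogeneous $g_1,\ldots,g_n\in R$ of positive
degree whose classes generate $\grR$. Write $\grR=\K[y_1,\ldots,y_n]/J$, where $y_i$
maps to $\bar g_i$ and has weight $\wt(y_i)=\V(g_i)$.

Every non-zero $h\in R(d)$ is a linear combination of monomials
$g^\alpha=\prod g_i^{\alpha_i}$ with $\wt(y^\alpha)\geq\V(h)$. Indeed,
$\bar h=F(\bar g_1,\ldots,\bar g_n)$ for a polynomial $F$ of pure weight $\V(h)$. The
difference $h-F(g_1,\ldots,g_n)$ lies in $R(d)$ and has larger value. Iterating, we
reach $0$, because $\V$ takes finitely many values on $R(d)$. In particular the $g_i$
generate $R$.

Let $F_1,\ldots,F_m$ generate $J$, with $F_j$ of pure weight $a^j$. Then
$F_j(g_1,\ldots,g_n)$ is a homogeneous element of $R_{>a^j}$, so there are finite sums
\begin{equation}\label{relations}
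F_j(g_1,\ldots,g_n)=\sum_\alpha\lambda_{j,\alpha}\,g^\alpha,\qquad
\lambda_{j,\alpha}\in\K,\quad\wt(y^\alpha)>a^j .
\end{equation}
Enumerate $A$ as $q_0<^tq_1<^t\cdots$ and put $w(a)=N\sum_ia_{q_i}L^i$. For a large
integer $L$ we have $w(\wt(y^\alpha))>w(a^j)$ for the finitely many pairs $(j,\alpha)$
in \eqref{relations}. Note that $w$ is integral on $\frac1N\Z^A$. Set
\[
z_i=t^{-w(\V(g_i))}g_i,\qquad
\mathcal A=\K[t,z_1,\ldots,z_n]\subseteq R[t,t^{-1}],\qquad\deg t=0 .
\]
Then $\mathcal A[t^{-1}]=R[t,t^{-1}]$. The $\K[t]$-module $\mathcal A(d)$ is finitely
generated and torsion-free, so it is free, of rank $\dim R(d)$.

Multiplying \eqref{relations} by $t^{-w(a^j)}$ shows that
$F_j(z_1,\ldots,z_n)\in t\mathcal A$. Hence $y_i\mapsto z_i$ induces a graded
surjection $\grR\to\mathcal A/t\mathcal A$. By \eqref{hilbert} both sides have
dimension $\dim R(d)$ in degree $d$, so it is an isomorphism.
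\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
In \cite[Section 12]{CFL} the exponents of $t$ are obtained by numbering the leaves
consecutively. We use $w$ instead because the exponents have to be additive. For
$R=\K[x,y]$ with its monomials numbered $1,x,y,x^2,\ldots$ from $0$ on, $x$ has number
$1$ and $x^2$ has number $3$, and the class of $x$ would be nilpotent in the special
fibre.
\end{rem}

\section{Comparison with the fan of monoids}\label{sec:compare}

Let $\Gamma=\V(R\setminus\{0\})$. In \cite{CFL} the components of $X_0$ are described by
the sets $\Gamma_\fC=\Gamma\cap\Q^\fC$, which contain our monoids $M_\fC$.

\subsection{Normal strata}
The two descriptions agree when the strata are normal. The argument is that of
\cite[Proposition 8.7]{CFL}, with the hypothesis it needs.

\begin{proposition}\label{normal}
Assume that each $X_p$ is normal at the generic point of every stratum contained in
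it. Then the leaves of $\V$ have dimension at most one, and $M_\fC=\Gamma_\fC$ for all
$\fC\in\mathcal C$.
\end{proposition}

\begin{proof}
Let $g\in\K(\hat X_p)^*$ be homogeneous and integral over $R_p$. We show by induction on
$p$ that $\V_\fD(g)=\V_p(g)$ for every $\fD\in\mathcal C_p$ containing $\supp\V_p(g)$.
For $p=p_{\max}$ this says that $c_\fD^a$ is injective on the leaf of weight $a$
whenever $\supp a\subseteq\fD$, which gives both assertions.

We may replace $g$ by the function $h$ in the proof of Proposition \ref{positive}, so
that $p\notin\supp\V_p(g)$. If $\V_p(g)=0$, then $g$ is integral of degree zero, hence
constant, and we are done. Otherwise let $s<p$ be the largest element of
$\supp\V_p(g)$. By normality, $g$ lies in the local ring of $\hat X_p$ along
$\hat X_s$, so its restrictions to the cones between $\hat X_p$ and $\hat X_s$ are
defined and compatible. A chain computing $\V_p(g)$ passes through $s$, and the
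coordinates of $\V_p(g)$ above $s$ vanish. By \eqref{lt} and \eqref{recursion} this
forces $g\vert_{\hat X_s}\neq0$. Now \eqref{lt} gives
$\V_\fD(g)=\V_{\fD\cap A_s}(g\vert_{\hat X_s})$ for every $\fD\in\mathcal C_p$ through
$s$. Thus $\V_p(g)=\V_s(g\vert_{\hat X_s})$, and the induction hypothesis applies to
$g\vert_{\hat X_s}$.
\end{proof}

In this situation \cite[Theorem 11.1]{CFL} asserts in addition that bases of the leaves
can be chosen so that all non-zero structure constants of $\grR$ equal $1$.
Theorem \ref{main} does not involve this refinement, and we do not address it.

\subsection{A plane with two points identified}
Some hypothesis is needed in Proposition \ref{normal}.

\begin{example}\label{pinched}
Let $\pi:\mathbb P^2\to\mathbb P^8$ be given by $x^3+y^3$ and the eight cubic monomials
in $x,y,z$ other than $x^3$ and $y^3$. Let $X$ be its image. The open subsets
$\{z^3\neq0\}$ and $\{x^2y\neq0\}$ of $X$ have coordinate rings $\K[x/z,y/z]$ and
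$\K[x/y,y/x,z/x]$. They miss only the point $\pi([1:0:0])=\pi([0:1:0])$, so $X$ is
smooth in codimension one. The following data form a Seshadri stratification, in which
the two curves are twisted cubics and each of them contains both points.
\[
\begin{array}{c|ccccc}
A & p & q & q' & s & s'\\ \hline
\text{stratum} & X & \pi(\{x=0\}) & \pi(\{y=0\}) & \pi([1:0:0]) & \pi([0:0:1])\\
\text{function} & x^2y & yz^2 & xz^2 & x^3+y^3 & z^3
\end{array}
\]
For $(\lambda,\mu)\neq(0,0)$ let $g=x^2y\,(\lambda x^3+\mu y^3)$. It lies in $R(2)$,
being a linear combination of $f_pf_s$ and $(xy^2)^2$. The function $g/f_p$ restricts
to $\mu f_s$ on $\hat X_q$ and to $\lambda f_s$ on $\hat X_{q'}$. By \eqref{lt},
\eqref{recursion} and Lemma \ref{basic} iii), $\V_\fC(g)\geq e_p+e_s$ for all $\fC$.
Equality holds for $\fC=\{p,q,s\}$ exactly when $\mu\neq0$, and for $\fC=\{p,q',s\}$
exactly when $\lambda\neq0$. Hence $\V(g)=e_p+e_s$ for all $(\lambda,\mu)\neq(0,0)$.
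Only two chains contain $\{p,s\}$, so the leaf of this weight has dimension two.

The fan algebra of \cite{CFL} has a basis indexed by $\Gamma$, so in degree two its
dimension is smaller than $\dim R(2)$. Thus Proposition 8.7, Lemma 10.2 and the graded
isomorphism in Theorem 11.1 of \cite{CFL} fail for this stratification. The reason is
that $g/f_p$ has different limits on the two branches of $\hat X$ along $\hat X_s$. In
Theorem \ref{embedding} these limits are recorded in different factors of $B$.
\end{example}

\end{document}
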